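\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}_0}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hG}{\widehat{G}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\title{Large deviations for two-dimensional stochastic second grade fluids: a direct proof from Schilder's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

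\noindent\textbf{Abstract:}
We give a short proof of the large deviation principle of Zhai and Zhang for two-dimensional second grade fluids with multiplicative noise. The result is deduced from Schilder's theorem by a single energy estimate.

\section{Introduction}

This paper deals with the small noise asymptotics of an incompressible second grade fluid. The fluid fills a bounded connected open set $\OO\subset\R^2$ with $\mathcal{C}^3$ boundary, and its velocity $u^\e$ satisfies
\begin{equation}\label{model}
\begin{aligned}
&d(u^\e-\alpha\Delta u^\e)+\big(-\nu\Delta u^\e+\curl(u^\e-\alpha\Delta u^\e)\times u^\e+\nabla p^\e\big)dt\\
&\qquad=F(u^\e,t)\,dt+\sqrt{\e}\,G(u^\e,t)\,dW\qquad\text{in }\OO\times(0,T],\\
&\dv u^\e=0,\qquad u^\e|_{\partial\OO}=0,\qquad u^\e(0)=u_0 .
\end{aligned}
\end{equation}
Here $\alpha,\nu>0$, $p^\e$ is a modified pressure, and $W$ is a standard Brownian motion in $\R^m$ on a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},P)$ satisfying the usual conditions.

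The physical background of the model is described in \cite{DF}. Its deterministic theory goes back to \cite{CO,CG}, and the stochastic system was solved in \cite{RS}. Zhai and Zhang \cite{ZZ} proved a large deviation principle for \eqref{model} with Lipschitz $F$ and $G$. L\'evy noise was later treated in \cite{ZZZ}, and the inviscid limit with additive noise in \cite{BL}.

These three papers use the weak convergence method of Budhiraja and Dupuis \cite{BD}. In \cite{ZZ} this involves moment bounds in $H^3$ for a randomly controlled equation, fractional regularity in time, tightness, Skorokhod representation, and identification of the limit. The criterion of Matoussi, Sabbagh and Zhang \cite{MSZ} is now the usual way to shorten such arguments. It still rests on the variational representation of \cite{BD}. It also needs a measurable solution map and Girsanov's theorem to identify the controlled equation, and it leaves two convergence statements to be checked. The general theorem obtained in this way in \cite{PSZZ} assumes coercivity, which fails here because the viscous term does not smooth.

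We prove the theorem of \cite{ZZ}, with the same hypotheses, topology and rate function, without any of these tools. Let $X^h$ be the solution obtained when $\sqrt\e W$ is replaced by a fixed deterministic path $h$. We compare $u^\e$ with
\[
y=X^h+\int_0^\cdot\Phi\,d(\sqrt\e W-h),
\]
where $\Phi$ is a smooth deterministic approximation of the noise coefficient along $X^h$. When $\sqrt\e W$ is uniformly close to $h$, integration by parts shows that $y$ is close to $X^h$ in $H^3$. The $H^1$ energy estimate for $u^\e-y$ involves only the $H^3$ norm of $y$, so no a priori estimate on $u^\e$ is needed. It\^o's formula for the logarithm of this energy gives an exponential bound on $u^\e-X^h$. The same computation with $\e=0$ gives the continuity of $h\mapsto X^h$. Schilder's theorem then finishes the proof.

The passage from these two properties to a large deviation principle is due to Azencott \cite{Az}; see also \cite{Pr,BC}, and \cite{Fa} for an application to the Navier--Stokes equations. The exponential bound is classically proved by a change of measure and a time discretization, and the comparison with $y$ replaces both steps. Subtracting a Gaussian process is the familiar device for additive noise, and our use of the logarithm is a variant of the proof of \cite[Lemma 5.6.18]{DZ}. The deterministic ingredients are known \cite{CO,CG,RS,ZZZ}, and we include short proofs of them. Besides textbook analysis and stochastic calculus, we take for granted only elliptic regularity for the Stokes system, the existence of $u^\e$, and Schilder's theorem.

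Section 2 sets up the function spaces and treats the nonlinear term. Section 3 lists the assumptions and recalls the existence theorem. The large deviation principle is stated and proved in Section 4.

\section{Preliminaries}

This section fixes the notation and proves two facts about the nonlinearity.

We write $\mathbb L^p$, $\mathbb H^k$ for the Lebesgue and Sobolev spaces of vector fields on $\OO$, and $(\cdot,\cdot)$ for the $L^2$ inner product. For vector fields $u,v$ and a scalar function $\chi$, put
\begin{gather*}
\curl u=\partial_1u_2-\partial_2u_1,\qquad u\wedge v=u_1v_2-u_2v_1,\qquad q(u)=\curl(u-\alpha\Delta u),\\
\chi\times u=\chi\,(-u_2,u_1),\qquad \nabla^\perp\chi=(-\partial_2\chi,\partial_1\chi).
\end{gather*}
We work in the Hilbert spaces
\begin{align*}
\V&=\{u\in\mathbb H^1_0:\dv u=0\},& (u,v)_\V&=(u,v)+\alpha(\nabla u,\nabla v),\\
\W&=\{u\in\V:q(u)\in L^2\},& (u,v)_\W&=(u,v)_\V+(q(u),q(v)).
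\end{align*}
It is classical \cite{CO,CG} that
\begin{equation}\label{H3}
\W=\mathbb H^3\cap\V,\quad\text{with equivalent norms.}
\end{equation}
This does not require $\OO$ to be simply connected.\footnote{Given $u\in\W$, use the Newtonian potential to find $f\in\mathbb H^1$ with $\curl f=q(u)$. Add to $f$ a combination of the fields $\nabla^\perp\log|x-a_j|$, with one point $a_j$ inside each hole of $\OO$, so that the curl-free distribution $u-\alpha\Delta u-f$ becomes a gradient. Stokes regularity on a $\mathcal C^3$ domain \cite[Ch.~I, \S2]{Te} says that $u\in\V$ and $-\Delta u+\nabla p\in\mathbb H^1$ imply $u\in\mathbb H^3$. The norms are equivalent by the open mapping theorem.}
Hence $\W$ is densely and compactly embedded in $\V$, and $\|u\|_\W$ controls the norms of $u$ in $C^1(\overline\OO)$ and in $W^{2,4}$.

For $f\in\mathbb L^2$ define $Rf\in\V$ by $(Rf,v)_\V=(f,v)$ for all $v\in\V$. This is the operator written $(I+\alpha A)^{-1}$ in \cite{ZZ}. Testing with $v=\nabla^\perp\chi$, $\chi\in C_c^\infty(\OO)$, gives $q(Rf)=\curl f$. Thus $R$ is bounded from $\mathbb L^2$ to $\V$ and from $\mathbb H^1$ to $\W$, and
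\begin{equation}\label{RW}
(Rf,v)_\W=(f,v)+(\curl f,q(v)),\qquad f\in\mathbb H^1,\ v\in\W.
\end{equation}
Set
\[
\hA u=\alpha^{-1}(u-Ru),\qquad \hB(u,v)=R\big(q(u)\times v\big).
\]
Then $(\hA u,v)_\V=(\nabla u,\nabla v)$, and $\hA$ is bounded on both $\V$ and $\W$. For $u,v\in\W$ and $w\in\V$,
\begin{equation}\label{B}
\|\hB(u,v)\|_\V\le C\|u\|_\W\|v\|_\W,\qquad (\hB(u,v),w)_\V=(q(u),v\wedge w).
\end{equation}

The first lemma is the usual uniqueness estimate. Note that $\|u\|_\W$ does not appear in it.

\begin{lem}\label{lem:B}
For all $u,y\in\W$,
\[
\big|(\hB(u,u)-\hB(y,y),u-y)_\V\big|\le C\|y\|_\W\|u-y\|_\V^2 .
\]
\end{lem}

\begin{proof}
Let $v=u-y$, $\omega=\curl v$ and $\psi=v\wedge y$. Since $\hB(u,u)-\hB(y,y)=\hB(u,v)+\hB(v,y)$, the left side equals $|(q(v),\psi)|$ by \eqref{B}. Both $\psi$ and $\nabla\psi$ vanish on $\partial\OO$, so $(q(v),\psi)=(\omega,\psi-\alpha\Delta\psi)$. As $\Delta v=\nabla^\perp\omega$,
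\[
\Delta\psi=-y\cdot\nabla\omega+2\sum_{i=1}^2\partial_iv\wedge\partial_iy+v\wedge\Delta y .
\]
We have $(\omega,y\cdot\nabla\omega)=0$ because $\dv y=0$ and $y|_{\partial\OO}=0$. Therefore
\[
|(q(v),\psi)|\le C\|\omega\|_{L^2}\big(\|v\|_{\mathbb H^1}\|y\|_{C^1}+\|v\|_{\mathbb L^4}\|\Delta y\|_{\mathbb L^4}\big)\le C\|y\|_\W\|v\|_\V^2.\qedhere
\]
\end{proof}

The second lemma concerns the Galerkin basis of \cite{CO}. By the spectral theorem for compact operators, $\W$ has an orthonormal basis $\{e_i\}$ such that, for some $\lambda_i>0$,
\begin{equation}\label{basis}
(v,e_i)_\W=\lambda_i(v,e_i)_\V,\qquad v\in\W.
\end{equation}
Let $\Pi_n$ be the orthogonal projection of $\V$ onto $\W_n=\operatorname{span}(e_1,\dots,e_n)$. By \eqref{basis}, its restriction to $\W$ is also orthogonal for $(\cdot,\cdot)_\W$.

\begin{lem}\label{lem:basis}
If $u\in\W_n$, then $\hB(u,u)\in\W$ and $(\hB(u,u),u)_\W=0$.
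\end{lem}

\begin{proof}
Take $v=Rf$ in \eqref{basis}, with $f\in C_c^\infty(\OO;\R^2)$. By \eqref{RW} we get $(\curl f,q(e_i))=(\lambda_i-1)(f,e_i)$, so $q(e_i)\in H^1$. Hence $q(u)\times u$ belongs to $\mathbb H^1$, and its curl is $u\cdot\nabla q(u)$. Using \eqref{RW} again,
\[
(\hB(u,u),u)_\W=(q(u)\times u,u)+(u\cdot\nabla q(u),q(u))=0.\qedhere
\]
\end{proof}

\section{Hypotheses}

We now state the assumptions, which are those of \cite{ZZ}. An element $\Phi$ of $\V^m$ or $\W^m$ carries the Hilbert product norm and acts on $a\in\R^m$ by $\Phi a=\sum_ja_j\Phi_j$. Fix $u_0\in\W$ and measurable maps $F:\V\times[0,T]\to\V$ and $G:\V\times[0,T]\to\V^m$. We assume that, for all $u,y\in\V$ and $t\in[0,T]$:

\medskip
\textbf{(F)}\quad $F(0,t)=0$ and $\|F(u,t)-F(y,t)\|_\V\le C\|u-y\|_\V$;

\medskip
\textbf{(G)}\quad $G(0,t)=0$ and $\|G(u,t)-G(y,t)\|_{\V^m}\le C\|u-y\|_\V$.

\medskip
\noindent The maps $\hF=RF$ and $\hG=RG$ are then Lipschitz from $\V$ into $\W$ and $\W^m$ respectively, uniformly in $t$. Collect the drift terms in
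\[
D(u,t)=-\nu\hA u-\hB(u,u)+\hF(u,t).
\]
We have $D(0,t)=0$. By \eqref{B} and Lemma \ref{lem:B}, for $u,y\in\W$,
\begin{align}
\|D(u,t)-D(y,t)\|_\V&\le C(1+\|u\|_\W+\|y\|_\W)\|u-y\|_\W,\label{D1}\\
(D(u,t)-D(y,t),u-y)_\V&\le C(1+\|y\|_\W)\|u-y\|_\V^2.\label{D2}
\end{align}
In this notation, \eqref{model} reads
\begin{equation}\label{spde}
u^\e(t)=u_0+\int_0^tD(u^\e(s),s)\,ds+\sqrt\e\int_0^t\hG(u^\e(s),s)\,dW(s).
\end{equation}
As in \cite{ZZ}, the process $u^\e$ is provided by \cite[Theorems 3.4 and 4.1]{RS}.

\begin{thm}[\cite{RS}]\label{thm:RS}
Under \textbf{(F)} and \textbf{(G)}, for each $\e>0$ there is a unique adapted process $u^\e$ that belongs to $L^p(\Omega;L^\infty(0,T;\W))$ for all $2\le p<\infty$ and satisfies \eqref{spde} when paired in $\V$ with any element of $\W$. It has a version that is continuous in $\V$ and weakly continuous in $\W$.
\end{thm}

By \eqref{D1}, the integrals in \eqref{spde} converge in $\V$. Since $\W$ is dense in $\V$, the equation holds in $\V$, and the ordinary It\^o formula in this Hilbert space applies. We shall not use the moments of $u^\e$.

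\section{Large Deviation Principle}

We begin with the definition and with the criterion that we shall apply. Let $(\EE,d)$ be a Polish space.

\begin{dfn}
A function $I:\EE\to[0,\infty]$ is a \emph{good rate function} if $\{I\le a\}$ is compact for every $a<\infty$. Random elements $U^\e$ of $\EE$ satisfy the \emph{large deviation principle} with rate function $I$ if, for all open sets $O$ and closed sets $Z$,
\[
\liminf_{\e\to0}\e\log P(U^\e\in O)\ge-\inf_OI,\qquad
\limsup_{\e\to0}\e\log P(U^\e\in Z)\le-\inf_ZI .
\]
\end{dfn}

Let $C_0$ be the space of continuous paths $[0,T]\to\R^m$ starting at $0$, with the supremum norm $\|\cdot\|_\infty$. For $h\in C_0$ put $J(h)=\frac12\int_0^T|\dot h|^2dt$ if $h$ is absolutely continuous, and $J(h)=\infty$ otherwise. Write
\[
\HH=\{J<\infty\},\qquad S_N=\{J\le N/2\}.
\]
Schilder's theorem \cite[Theorem 5.2.3]{DZ} states that $\sqrt\e W$ satisfies the large deviation principle on $C_0$ with good rate function $J$. In particular, $S_N$ is compact in $C_0$.

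\begin{thm}[Azencott's criterion \cite{Az}]\label{thm:Az}
Let $U^\e:\Omega\to\EE$ be random elements and let $\Gamma:\HH\to\EE$. Suppose that for all $N,\rho,L>0$ and $h\in S_N$ there is $\eta>0$ such that
\begin{itemize}
\item[(a)] $d(\Gamma(g),\Gamma(h))<\rho$ whenever $g\in S_N$ and $\|g-h\|_\infty<\eta$;
\item[(b)] $P\big(\|\sqrt\e W-h\|_\infty<\eta,\ d(U^\e,\Gamma(h))\ge\rho\big)\le e^{-L/\e}$ for all $\e\in(0,1]$.
\end{itemize}
Then $U^\e$ satisfies the large deviation principle with the good rate function $I(x)=\inf\{J(h):h\in\HH,\ \Gamma(h)=x\}$, where $\inf\emptyset=\infty$.
\end{thm}

\begin{proof}
By (a), each $\Gamma(S_N)$ is compact. Hence so is $\{I\le a\}=\bigcap_{N>2a}\Gamma(S_N)$ for $a\ge0$.

Let $O$ be open and $\Gamma(h)\in O$. Take $L>J(h)$, and $\rho$ such that $O$ contains the ball of radius $\rho$ about $\Gamma(h)$. By (b),
\[
P(U^\e\in O)\ge P(\|\sqrt\e W-h\|_\infty<\eta)-e^{-L/\e}.
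\]
Schilder's theorem gives $\liminf\e\log P(U^\e\in O)\ge-J(h)$, and the lower bound follows.

Let $Z$ be closed. We may assume $\inf_ZI>0$; let $0<L<\inf_ZI$. For each $h\in S_{2L}$, some ball about $\Gamma(h)$ misses $Z$. Let $\eta_h$ be given by (b) for its radius. Finitely many of the open balls $\{\|\cdot-h\|_\infty<\eta_h\}$, say $n$, cover $S_{2L}$. If $Q$ is their union, then
\[
P(U^\e\in Z)\le P(\sqrt\e W\notin Q)+ne^{-L/\e}.
\]
Since $J>L$ outside $Q$, Schilder's theorem gives $\limsup\e\log P(U^\e\in Z)\le-L$. Now let $L\uparrow\inf_ZI$.
\end{proof}

\subsection{Main Results}

From now on $\EE=C([0,T];\V)$, with the supremum norm. For $h\in\HH$, let $X^h$ denote the solution of the skeleton equation
\begin{equation}\label{skeleton}
X^h(t)=u_0+\int_0^tD(X^h(s),s)\,ds+\int_0^t\hG(X^h(s),s)\dot h(s)\,ds .
\end{equation}

\begin{thm}[Zhai and Zhang \cite{ZZ}]\label{thm:main}
Let $u_0\in\W$ and assume \textbf{(F)} and \textbf{(G)}. The solutions $u^\e$ of \eqref{model} satisfy the large deviation principle on $C([0,T];\V)$ with the good rate function
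\[
I(x)=\inf\Big\{\frac12\int_0^T|\dot h(s)|^2ds:\ h\in\HH,\ X^h=x\Big\}.
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:Az} with $U^\e=u^\e$ and $\Gamma(h)=X^h$. Lemma \ref{lem:skeleton} below shows that $\Gamma$ is well defined, and Theorem \ref{thm:key} below gives (a) and (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We first solve the skeleton equation by the Galerkin method of \cite{CO}; compare \cite[Section 4.1]{ZZZ}.

\begin{lem}\label{lem:skeleton}
For each $h\in\HH$, equation \eqref{skeleton} has exactly one solution $X^h\in C([0,T];\V)$ with $\sup_{t\le T}\|X^h(t)\|_\W<\infty$.
\end{lem}

\begin{proof}
By \eqref{D2} and \textbf{(G)}, the difference $v$ of two solutions satisfies $\frac{d}{dt}\|v\|_\V^2\le C(1+|\dot h|)\|v\|_\V^2$. Thus $v=0$.

For existence, consider the locally Lipschitz differential equation in $\W_n$
\[
\dot X_n=\Pi_n\big(D(X_n,t)+\hG(X_n,t)\dot h\big),\qquad X_n(0)=\Pi_nu_0 .
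\]
Take the $\W$ inner product with $X_n$. The term $\hB$ drops out by Lemma \ref{lem:basis}, while $\hA$, $\hF$ and $\hG$ grow at most linearly in $\W$. Hence
\[
\frac{d}{dt}\|X_n\|_\W^2\le C(1+|\dot h|)\|X_n\|_\W^2,\qquad \|X_n(0)\|_\W\le\|u_0\|_\W .
\]
So $X_n$ exists on $[0,T]$ and $\sup_{n,t}\|X_n(t)\|_\W<\infty$. By \eqref{D1}, $\dot X_n$ is bounded in $L^2(0,T;\V)$. The Arzel\`a--Ascoli theorem gives a subsequence converging in $C([0,T];\V)$ to some $X$.

Along this subsequence $X_n(t)\to X(t)$ weakly in $\W$ for every $t$, so $X$ is bounded in $\W$. Moreover $q(X_n(t))\to q(X(t))$ weakly in $L^2$, and $X_n(t)\wedge e_i\to X(t)\wedge e_i$ strongly in $L^2$. By \eqref{B} and dominated convergence, we may pass to the limit in the integrated equation paired in $\V$ with $e_i$. The $e_i$ span a dense subspace of $\V$, so $X$ solves \eqref{skeleton}.
\end{proof}

It remains to prove the main estimate.

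\begin{thm}\label{thm:key}
Conditions (a) and (b) of Theorem \ref{thm:Az} hold for $U^\e=u^\e$ and $\Gamma(h)=X^h$.
\end{thm}

\begin{proof}
Fix $N,\rho,L>0$ and $h\in S_N$. Write $X=X^h$ and $\Psi(t)=\hG(X(t),t)$. We treat both conditions at once by considering
\[
du=D(u,t)\,dt+\hG(u,t)\,d\xi,\qquad u(0)=u_0,\qquad \xi=g+\sqrt\e W .
\]
For (a), take $\e=0$, $g\in S_N$ and $u=X^g$. For (b), take $\e\in(0,1]$, $g=0$ and $u=u^\e$. The constants $C$ and $K$ below are deterministic and depend only on $N$, $\sup_t\|X(t)\|_\W$ and the data of the problem. In particular, they do not depend on $g$, on $\e$, or on the $\delta$ and $\Phi$ introduced next.

\medskip
\noindent\emph{Step 1. The comparison process.}
Let $\delta\in(0,1)$. Since $C^1([0,T];\W^m)$ is dense in $L^2(0,T;\V^m)$, it contains a deterministic function $\Phi$ such that
\[
r(t):=\delta^{-1}\|\Phi(t)-\Psi(t)\|_{\V^m}\quad\text{satisfies}\quad\int_0^Tr^2dt\le1 .
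\]
Integration by parts gives
\[
z(t):=\int_0^t\Phi\,d(\xi-h)=\Phi(t)\big(\xi(t)-h(t)\big)-\int_0^t\dot\Phi(s)\big(\xi(s)-h(s)\big)ds .
\]
Define
\begin{gather*}
\eta=\delta\Big(1+\sup_{t\le T}\|\Phi(t)\|_{\W^m}+\int_0^T\|\dot\Phi\|_{\W^m}dt\Big)^{-1},\\
\tau=\min\big(T,\ \inf\{t:|\xi(t)-h(t)|\ge\eta\}\big).
\end{gather*}
On $[0,\tau]$ we then have $\|z\|_\W\le\delta$, and so $y:=X+z$ satisfies $\|y\|_\W\le C$.

\medskip
\noindent\emph{Step 2. The energy estimate.}
Put $v=u-y$, $\Sigma=\hG(u,t)-\Phi$ and $Y=\delta^2+\|v\|_\V^2$. Then $v(0)=0$ and
\[
dv=\big(D(u,t)-D(X,t)+\Sigma\dot g+(\Phi-\Psi)\dot h\big)dt+\sqrt\e\,\Sigma\,dW .
\]
On $[0,\tau]$ we have
\begin{equation}\label{uX}
\|u-X\|_\V\le\|v\|_\V+\delta\le\sqrt{2Y}.
\end{equation}
Since $\Sigma=\big(\hG(u,t)-\hG(X,t)\big)+(\Psi-\Phi)$ and $\delta\le\sqrt Y$, this gives
\[
\|\Phi-\Psi\|_{\V^m}\le r\sqrt Y,\qquad \|\Sigma\|_{\V^m}\le C(1+r)\sqrt Y .
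\]
Applying \eqref{D2} to the pair $(u,y)$ and \eqref{D1} to the pair $(y,X)$, we also get on $[0,\tau]$
\[
(D(u,t)-D(X,t),v)_\V\le C\|v\|_\V^2+C\delta\|v\|_\V\le CY .
\]
It\^o's formula and these bounds yield, on $[0,\tau]$,
\begin{align*}
dY&=\Big[2\big(D(u,t)-D(X,t)+\Sigma\dot g+(\Phi-\Psi)\dot h,\,v\big)_\V+\e\|\Sigma\|_{\V^m}^2\Big]dt+2\sqrt\e\,(v,\Sigma\,dW)_\V\\
&\le CY\big(1+r^2+|\dot g|^2+|\dot h|^2\big)dt+\sqrt\e\,Y\,dM,
\end{align*}
where
\[
M(t)=2\int_0^t\mathbf 1_{\{s\le\tau\}}\frac{(v,\Sigma\,dW)_\V}{Y},\qquad
\langle M\rangle_T\le C\int_0^T(1+r)^2dt .
\]
The logarithm is concave, so It\^o's formula gives $d\log Y\le dY/Y$. Also $Y(0)=\delta^2$, and the integral of $1+r^2+|\dot g|^2+|\dot h|^2$ over $[0,T]$ is at most $T+1+2N$. In view of \eqref{uX}, there is therefore a constant $K>0$ such that
\begin{equation}\label{key}
\sup_{t\le\tau}\|u(t)-X(t)\|_\V^2\le2\delta^2\exp\Big(K+\sqrt\e\,\sup_{t\le T}M(t)\Big),\qquad\langle M\rangle_T\le K .
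\end{equation}

\medskip
\noindent\emph{Step 3. Choice of $\delta$.}
Let $b=\sqrt{2KL}$. As $K$ does not depend on $\delta$, we can choose $\delta$ so that $2\delta^2e^{K+b}<\rho^2$. We then fix $\Phi$ and $\eta$ as in Step 1; they do not depend on $g$ or $\e$. If $\|\xi-h\|_\infty<\eta$, then $\tau=T$, and \eqref{key} shows that
\[
\sup_{t\le T}\|u(t)-X(t)\|_\V<\rho\qquad\text{unless}\qquad\sqrt\e\,\sup_{t\le T}M(t)\ge b .
\]
For $\e=0$ the exception cannot occur, which proves (a). For $\e>0$, apply the maximal inequality to the positive supermartingale $\exp(\theta M-\frac12\theta^2\langle M\rangle)$ with $\theta=b/(K\sqrt\e)$. It gives
\[
P\Big(\sqrt\e\,\sup_{t\le T}M(t)\ge b\Big)\le e^{-b^2/(2K\e)}=e^{-L/\e},
\]
which proves (b).
\end{proof}

\end{document}
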